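\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nF}[1]{\lVert #1\rVert_{\mathrm{F}}}
\newcommand{\nop}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Minimax rates in covariance changepoint testing\\ with an arbitrary baseline}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider testing for a change in the covariance matrix of $n$ independent centered Gaussian vectors of dimension $p$. Nothing is assumed about the baseline covariance, and the change is measured by an affine invariant squared Frobenius distance with values in $[0,p)$. We determine the minimax rate for every $n$, every $p$ and every set of candidate changepoint locations, which includes the classical two-sample problem. The unknown baseline is free when $p\le n/2$, and inflates the rate by a factor $n/(n-p)$ as $p$ grows, until a critical window around $p=n$ is reached. Past this window the detection boundary is $2(p-n)$ plus a remainder whose exact order we find, and for $p\ge 2n$ no separation is sufficient. In particular, consistent detection remains possible for $p\geq n$, where every affine invariant test is powerless. We also obtain the rate for sparse changes over a wide range of parameters, and find a phase transition at sparsity about $p^{2/3}$.
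\end{abstract}

\section{Introduction}
Whether a covariance matrix has changed does not depend on the units of the variables, nor on which linear combinations of them were recorded. For univariate data the theory reflects this. \citet{moen} showed that the difficulty of detecting a change in variance is governed by the ratio of the two variances, and that the minimax rate is $\log\log(8n)$, as it is for a change in mean \citep{liu}. The multivariate results of \citet{moen} and \citet{wang} instead compare the change with the largest variance in the data. They say little about a change in a direction of low variance, such as the return of a hedged portfolio, however large that change is in relative terms.

The gap is already present when the changepoint location is known. \citet{caima} found the minimax rate in Frobenius norm for testing a \emph{given} covariance matrix, and raised the question of optimality for two samples; see \citet{hansen} for recent one-sample results. Two-sample tests for large $p$, such as those of \citet{lichen}, \citet{clx} and \citet{han}, are analyzed under conditions on the population covariances, and the optimality results in the last two papers concern entrywise and sparse spectral alternatives. Affine invariant tests need no such conditions. They have been developed for two samples \citep{zhang} and for changepoints \citep{ryan,dornemann}, but they require $p<n$. They also carry no minimax guarantee, because the Hunt--Stein theorem fails for the general linear group, as a well-known example of Stein shows \citep[see][Section 8.5]{lehmann}. \citet{hoff} gives related limitations of invariant tests for dependence between observations. To our knowledge, the minimax rate with an arbitrary baseline and a general dimension has not been determined for either problem.

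In this paper we determine it. Suppose that the covariance of $n$ independent centered Gaussian vectors changes from $\Sigma_1$ to $\Sigma_2$ after time $t_0$, and write $\Delta=\min(t_0,n-t_0)$. The variance ratios $\lambda_1,\dots,\lambda_p$ are the eigenvalues of $\Sigma_2^{-1}\Sigma_1$, and we measure the change by
\begin{equation}\label{eq:D}
D(\Sigma_1,\Sigma_2)=\sum_{j=1}^p\Big(\frac{\lambda_j-1}{\lambda_j+1}\Big)^2
=\nF{(\Sigma_1+\Sigma_2)^{-1/2}(\Sigma_1-\Sigma_2)(\Sigma_1+\Sigma_2)^{-1/2}}^2 .
\end{equation}
When the ratios lie in $[1/2,2]$, this is the Kullback--Leibler divergence up to absolute constants. An extreme ratio contributes nearly one, so $D<p$ always.

Our first contribution, in Section \ref{sec:dense}, is to show that for $p<2n$ the detection boundary for $D$ exceeds $2(p-n)_+$ by a term of exact order
\begin{equation}\label{eq:rate}
\rho^*(\Delta)=p_*\wedge\left\{\frac{L}{\Delta}+\frac{p\,\eps}{(1-p/n)_++\sqrt{\eps}}\right\},
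\qquad \eps=\frac{\sqrt L}{\Delta},\qquad p_*=p\wedge(2n-p).
\end{equation}
Here $L\asymp\log\log(8n)$ if the location is unknown and $L=1$ if it is known. For $p\ge 2n$ no test improves on guessing in the worst case, even if every variance ratio is arbitrarily far from one. For two samples of equal size the result reads as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Dimension & Detection boundary for $D$\\
\hline
$p\le n/2$ & of order $p/n$\\
$n/2\le p\le n-\sqrt n$ & of order $n/(n-p)$\\
$|p-n|\le\sqrt n$ & of order $\sqrt n$\\
$n+\sqrt n\le p\le 2n-\sqrt n$ & $2(p-n)$ plus a term of order $\sqrt n$\\
$p\ge 2n$ & no separation suffices\\
\hline
\end{tabular}
\end{center}

Our second contribution is a polynomial-time test attaining this boundary. It discards a prescribed number of variables, and then reduces the remaining data \emph{exactly} to a low-dimensional Gaussian two-sample problem. Giving up invariance is necessary. At $p=n$ the test detects a doubling of the variance in a multiple of $\sqrt n$ unknown directions, for every baseline, whereas no affine invariant test detects any change at all.

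Our third contribution, in Section \ref{sec:sparse}, concerns changes that are visible in an unknown set of $s$ variables. We give a lower bound for all $s\le n/2$, and match it when $p\le n/2$, and also for arbitrarily large $p$ when $s$ is at most about $p^{2/3}$. The remaining sparse regime is left open. All our results are for Gaussian data, and we do not address the computational gap for sparse changes discussed by \citet{moen}.

Sections \ref{sec:proofs} and \ref{sec:lemmas} contain the proofs and the auxiliary lemmas. We write $[k]=\{1,\dots,k\}$, $\wedge$ and $\vee$ for minimum and maximum, and $y_+=y\vee0$. The symbols $\lesssim$ and $\asymp$ hide absolute constants, and a subscript $\delta$ allows dependence on $\delta$. The Wishart law is $\mathrm W_r(k,\Sigma)$ and the pseudoinverse of $A$ is $A^+$. All population covariance matrices are positive definite. For a subspace $V$ with basis matrix $B$ we put $D_V(\Sigma_1,\Sigma_2)=D(B^\top\Sigma_1B,B^\top\Sigma_2B)$, which does not depend on the basis. Note that $D$ is symmetric and that $D(\Sigma_1^{-1},\Sigma_2^{-1})=D(\Sigma_1,\Sigma_2)$. A random subspace of $V$ is \emph{$\Sigma$-uniform} if its law is invariant under the linear maps of $V$ that preserve $v\mapsto v^\top\Sigma v$.

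\section{Results for unstructured changes}\label{sec:dense}
Let $n\ge2$, and let $X\in\RR^{n\times p}$ have independent centered Gaussian rows. Under $\PP_\Sigma$ all rows have covariance $\Sigma$. Under $\PP_{t_0,\Sigma_1,\Sigma_2}$ the first $t_0$ rows have covariance $\Sigma_1$ and the others have covariance $\Sigma_2$. Fix a non-empty set $\cT\subseteq[n-1]$ of candidate locations, and define
\[
N=\big|\{\lfloor\log_2\min(t_0,n-t_0)\rfloor: t_0\in\cT\}\big|,\qquad L=\log(eN).
\]
A singleton $\cT$ gives the two-sample problem and $L=1$, while $\cT=[n-1]$ gives $L\asymp\log\log(8n)$. For a function $\rho$ of $\Delta$, let $\Theta(\rho)$ consist of all $(t_0,\Sigma_1,\Sigma_2)$ with $t_0\in\cT$ and $D(\Sigma_1,\Sigma_2)\ge\rho(\Delta)$. The minimax testing error is
\[
\cM(\rho)=\inf_\psi\Big\{\sup_\Sigma\EE_\Sigma\psi(X)+\sup_{\Theta(\rho)}\EE_{t_0,\Sigma_1,\Sigma_2}(1-\psi(X))\Big\},
\]
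where $\psi$ ranges over randomized tests and an empty supremum is zero.

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1)$ there are $c,C>0$, depending only on $\delta$, such that the following holds for all $n$, $p$ and $\cT$. If $p<2n$, then
\[
\cM\big(2(p-n)_++c\rho^*\big)\ge1-\delta\qquad\text{and}\qquad \cM\big(2(p-n)_++C\rho^*\big)\le\delta,
\]
with $\rho^*$ as in \eqref{eq:rate}. If $p\ge2n$, then $\cM(\rho)=1$ for every constant $\rho<p$.
\end{theorem}

Since $2(p-n)_++p_*=p$, the cap $p_*$ in \eqref{eq:rate} only records the range of $D$. For $p\le n/2$ the boundary is of order
\[
p\wedge\frac{p\sqrt L+L}{\Delta}.
\]
With $L=1$ this is the rate of \citet{caima} for a known baseline. With $p=1$ and a bounded variance ratio it is the rate of \citet{moen}. The critical window is $|p-n|\lesssim n\sqrt\eps$, so it widens as the changepoint approaches an end of the sequence.

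Call a test affine invariant if $\psi(XA)=\psi(X)$ for all invertible $A$. When $p\ge n$, all $n\times p$ matrices of rank $n$ lie in one orbit, so such a test is almost surely constant. Theorem \ref{thm:main} thus shows that Stein's example is not a small-sample curiosity. For two samples of equal size and $p=n$, invariance raises the detection boundary from order $\sqrt n$ to the trivial value $n$.

\subsection{Upper bound}
We first construct a test $\psi_{d,t,x}$ for data with $d<n$ columns, aimed at locations $t\le t_0\le n/2$ and having level $e^{-x}$. It is defined when
\begin{equation}\label{eq:adm}
x\ge1,\qquad t\le n/2,\qquad t\wedge(n-d)\ge1200\sqrt x .
\end{equation}
No attempt is made to optimize constants. The test forms two $w\times r$ matrices $Y_1,Y_2$ with $w\ge6r$ and compares them. If $6d\le t$, we take $r=d$ and $w=t$, let $Y_1$ and $Y_2$ be the first and last $t$ rows, and go to Step 3. Otherwise put $b=d\wedge(n-d)$ and
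\[
r=\Big\lfloor\frac{t\wedge b}{100}\Big\rfloor,\qquad w=\Big\lfloor\frac{t\vee b}{12}\Big\rfloor,\qquad
(n_1,n_2,d')=\begin{cases}(w,\,w,\,2w-r),&t\ge b,\\ (r,\,2w-r,\,w),&t<b.\end{cases}
\]
Then $t\wedge b\ge200\sqrt x$, so $r\ge2\vee\sqrt x$ and $w\ge6r$. Moreover $n_1\le t$, $n_2\le n/2$, $d'\le d$ and $n_1+n_2-d'\le n-d$. The last inequality says that at least $d-d'$ rows lie between the first $n_1$ and the last $n_2$.

\emph{Step 1.} Let $B\in\RR^{d\times d'}$ be a basis matrix of the null space of rows $n_1+1,\dots,n_1+d-d'$. Let $\widetilde X_1$ and $\widetilde X_2$ be the first $n_1$ and the last $n_2$ rows of $XB$.

\emph{Step 2.} The row spaces of $\widetilde X_1$ and $\widetilde X_2$ almost surely intersect in dimension $r$. With $U$ a basis matrix of the intersection, set
\[
W_i=\{U^\top(\widetilde X_i^\top\widetilde X_i)^+U\}^{-1},\qquad Y_i=O_iW_i^{1/2},\qquad i=1,2,
\]
where $O_1,O_2$ are independent uniform $w\times r$ matrices with orthonormal columns. Bases are chosen as measurable functions of the subspaces.

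\emph{Step 3.} Let $\nu=\lfloor w/3\rfloor$. From each $Y_i$ take three disjoint batches of $\nu$ rows, with uncentered sample covariances $\widehat\Gamma_i^{(1)},\widehat\Gamma_i^{(2)},\widehat\Gamma_i^{(3)}$, and stack the two third batches into $Y\in\RR^{2\nu\times r}$. With $\Lambda=\mathrm{diag}(I_\nu,-I_\nu)$, define
\begin{equation}\label{eq:T}
K=\big(\widehat\Gamma_1^{(1)}+\widehat\Gamma_2^{(1)}\big)^{-1},\qquad
F=YK\big(\widehat\Gamma_1^{(2)}-\widehat\Gamma_2^{(2)}\big)KY^\top,\qquad
T=\sqrt\nu\,\frac{\Tr(\Lambda F)}{\nF F}.
\end{equation}
The test rejects if $T>C_0\sqrt x$, where $C_0$ is the absolute constant of Lemma \ref{lem:low}.

Step 1 makes use of the middle rows without knowing on which side of the changepoint they fall. Step 2 is a non-null counterpart of the classical symmetry among the parameters of the double Wishart problem \citep[see][]{johnstone}. The statistic in Step 3 is a self-normalized split-sample statistic in the spirit of \citet{kim}.

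\begin{proposition}\label{prop:local}
Assume \eqref{eq:adm}. Then $\EE_\Sigma\psi_{d,t,x}\le e^{-x}$ for every $\Sigma$. For each $\delta\in(0,1)$ there is a constant $C_\delta$ such that $\EE_{t_0,\Sigma_1,\Sigma_2}\psi_{d,t,x}\ge1-\delta$ whenever $t\le t_0\le n/2$ and
\begin{equation}\label{eq:sep}
D(\Sigma_1,\Sigma_2)\ge C_\delta\left\{\frac{dn\sqrt x}{t(n-d)}+\frac xt\right\}.
\end{equation}
\end{proposition}

Discarding a variable lowers $D$ by at most $2$ but increases $n-d$ in \eqref{eq:sep}, and the two effects balance at $n-d\asymp n\sqrt\eps$. This leads to the final test $\psi$. Let $x=\log(4N/\delta)$. For each of the $N$ values $t=2^{\lfloor\log_2\Delta\rfloor}$ arising from $\cT$, keep the first
\[
d_t=p\wedge\big(n-\lceil nL^{1/4}t^{-1/2}\rceil\big)
\]
columns, and apply $\psi_{d_t,t,x}$ to the data and to their time reversal. Values of $t$ for which $d_t<1$ or \eqref{eq:adm} fails are skipped. We reject if any of these tests rejects.

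\begin{proposition}\label{prop:upper}
Let $p<2n$. The test $\psi$ has Type I error at most $\delta/2$. If $C$ is large enough in terms of $\delta$, its Type II error is at most $\delta/2$ on $\Theta(2(p-n)_++C\rho^*)$.
\end{proposition}

\subsection{Lower bound}
The next result completes Theorem \ref{thm:main}.

\begin{proposition}\label{prop:lower}
If $p<2n$ and $c$ is small enough in terms of $\delta$, then $\cM(2(p-n)_++c\rho^*)\ge1-\delta$. If $p\ge2n$, then $\cM(\rho)=1$ for every constant $\rho<p$.
\end{proposition}

The proof places a prior on the baseline under both hypotheses. It adds to each block of variables a very large random combination of the preceding ones, so that only the least squares residuals of the block carry information. This is the Hunt--Stein argument for a triangular group, and the resulting baselines are ill-conditioned. Variables after the $n$-th leave no residual. Each of them hides two units of $D$, through a correlation with an earlier variable that changes sign. A further $c\rho^*$ is hidden in a late block, whose size depends on the changepoint location. We mix over dyadic locations as in \citet{liu} and \citet{moen}. For $p\le n$ all variance ratios in the construction lie in $[1/2,2]$, so the lower bound also holds for the Kullback--Leibler divergence.

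\section{Results for sparse changes}\label{sec:sparse}
Some structure is needed when $p\ge2n$. In analogy with the $s$-sparse eigenvalue, let $D_s(\Sigma_1,\Sigma_2)$ be the largest value of $D_V(\Sigma_1,\Sigma_2)$ over coordinate subspaces $V$ of dimension $s$. Define $\cM_s$ as $\cM$, with $D_s$ in place of $D$. The baseline remains arbitrary. Put
\[
\gamma=s\log(ep/s)+L,\qquad
\rho_s^*(\Delta)=s\wedge\frac{(s\sqrt\gamma+\gamma)\wedge(p\sqrt L+L)}{\Delta}.
\]

\begin{theorem}\label{thm:sparse}
For every $\delta\in(0,1)$ there are $c,C>0$, depending only on $\delta$, such that $\cM_s(c\rho_s^*)\ge1-\delta$ for all $1\le s\le p\wedge(n/2)$. If in addition $p\le n/2$ or $s^3\log(ep/s)\le p^2L$, then $\cM_s(C\rho_s^*)\le\delta$.
\end{theorem}

The rate has an elbow at $s$ of order $p^{2/3}$, up to logarithms. This contrasts with a sparse change in mean, where the elbow is near $\sqrt p$ \citep{liu}, and with the operator norm rate of \citet{moen}, which has none. Below the elbow we apply $\psi_{s,t,x}$ to every set of $s$ columns, which takes time exponential in $s$. Above it, for $p\le n/2$, the polynomial-time test of Section \ref{sec:dense} is optimal.

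\section{Proofs of main results}\label{sec:proofs}
\subsection{Proofs of results from Section \ref{sec:dense}}

\begin{proof}[Proof of Proposition \ref{prop:local}]
If $6d\le t$, the result is immediate from Lemma \ref{lem:low}. Assume $6d>t$, and regard the null hypothesis as the case $\Sigma_1=\Sigma_2$.

Given the rows used to define $B$, the matrices $\widetilde X_1,\widetilde X_2$ are independent, with independent rows of covariance $B^\top\Sigma_iB$. Let $\Omega_i=(B^\top\Sigma_iB)^{-1}$ and let $R_i$ be the row space of $\widetilde X_i$. Both choices of $(n_1,n_2,d')$ satisfy $|n_i-d'|+r=w$ for $i=1,2$. By Lemma \ref{lem:dual}, given also $(R_1,R_2)$, the matrices $W_i$ are independent and
\[
W_i\sim \mathrm W_r(w,\Gamma_i),\qquad \Gamma_i=(U^\top\Omega_iU)^{-1}.
\]
Hence $Y_i$ conditionally has independent $\mathrm N(0,\Gamma_i)$ rows. Under the null hypothesis $\Gamma_1=\Gamma_2$, and Lemma \ref{lem:low} gives the level.

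Under the alternative we follow $D$ through four restrictions.
\begin{enumerate}
\item The null space $V_1$ of those rows defining $B$ that have covariance $\Sigma_1$ is $\Sigma_1$-uniform in $\RR^d$.
\item Given $V_1$, the column space $V_2$ of $B$ is $\Sigma_2$-uniform in $V_1$. Also $D_{V_2}(\Sigma_1,\Sigma_2)=D(\Omega_1,\Omega_2)$.
\item Given $B$, the space $R_1$ is $\Omega_1$-uniform in $\RR^{d'}$.
\item Given $B$ and $R_1$, the space $R_1\cap R_2$ is $\Omega_2$-uniform in $R_1$. Indeed, an $\Omega_2$-isometry of $R_1$ extends to one of $\RR^{d'}$, which preserves the law of $R_2$.
\end{enumerate}
Since $D_{R_1\cap R_2}(\Omega_1,\Omega_2)=D(\Gamma_1,\Gamma_2)$, four applications of Lemma \ref{lem:section} give
\[
D(\Gamma_1,\Gamma_2)\gtrsim_\delta(r/d)^2D(\Sigma_1,\Sigma_2)
\]
with probability at least $1-\delta/2$. As $r\ge\sqrt x$, Lemma \ref{lem:low} gives conditional power $1-\delta/2$ once $wD(\Gamma_1,\Gamma_2)$ exceeds a large multiple of $r\sqrt x$. It therefore suffices that $D(\Sigma_1,\Sigma_2)$ exceed a large multiple of
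\[
\frac{d^2\sqrt x}{rw}\asymp\frac{d^2\sqrt x}{tb}\le\frac{dn\sqrt x}{t(n-d)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
The Type I error is at most $2Ne^{-x}=\delta/2$. Note that $L\le x\lesssim_\delta L$. Take an alternative in $\Theta(2(p-n)_++C\rho^*)$, with $C\ge2$. By time reversal we may assume that $t_0=\Delta$. Let $t$ be the grid point with $t\le\Delta<2t$, and write $d=d_t$.

Since $D<p=2(p-n)_++p_*$, we have $\rho^*<p_*/C$. Thus the cap in \eqref{eq:rate} is inactive, and
\begin{equation}\label{eq:mu}
\rho^*=\frac L\Delta+\frac{pn\eps}{\mu},\qquad\text{where }\mu=(n-p)_++n\sqrt\eps .
\end{equation}
In particular $\eps/(1+\sqrt\eps)<1/C$, so $\eps<2/C$. It follows that $t\ge C\sqrt L/4$ and
\[
n-d\ge n\sqrt\eps\ge2\Delta\sqrt\eps=2\sqrt{L/\eps}\ge\sqrt{2CL}.
\]
For large $C$ we also have $\lceil nL^{1/4}t^{-1/2}\rceil\le3n\sqrt\eps\le n/2$. So $d\ge1$ and \eqref{eq:adm} holds.

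If $d<p$, then $n-p<3n\sqrt\eps$ and $p>n/2$. This gives $\rho^*\ge n\sqrt\eps/8$, and hence $p-d\le(p-n)_++24\rho^*$. By Lemma \ref{lem:drop}, whether or not $d<p$, the first $d$ columns have distance at least $(C-48)\rho^*$. Finally $n-d\ge\mu/2$, so the right-hand side of \eqref{eq:sep} is $\lesssim_\delta\rho^*$. Proposition \ref{prop:local}, with $\delta/2$ in place of $\delta$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Call two columns a \emph{$\beta$-pair} if they have unit variances, and correlation $\beta$ before the change and $-\beta$ after it. Such a pair contributes $2\beta^2$ to $D$, while each of its columns is marginally $\mathrm N(0,I_n)$.

Suppose first that $p\ge2n$. Match the first $\lfloor p/2\rfloor$ columns with the next $\lfloor p/2\rfloor$ in independent $\beta$-pairs. If $p$ is odd, add an independent column whose variance changes from $1+\beta$ to $1-\beta$. Then $D=p\beta^2\ge\rho$ for $\beta$ near one. The first $\lfloor p/2\rfloor$ columns have the same law as under $\PP_I$ and span $\RR^n$, so the others have zero residual. Lemma \ref{lem:nuisance} gives $\cM(\rho)=1$. From now on let $p<2n$, and let $C_1,C_2,\dots$ denote absolute constants.

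\textbf{Step 1: the prior.} By time reversal we may choose $\cT'\subseteq\cT\cap[1,n/2]$ with $|\cT'|\ge N/2$, on which $\lfloor\log_2t\rfloor$ takes distinct values. Summing a geometric series gives
\begin{equation}\label{eq:geom}
\frac1{|\cT'|^2}\sum_{t,t'\in\cT'}\Big(\frac{t\wedge t'}{t\vee t'}\Big)^{1/2}\lesssim\frac1N .
\end{equation}
Let $q=(p-n)_+$, and let $k_0$ be the largest power of two with $2k_0-1\le p_*$. Split the first $p\wedge n$ columns into an initial block followed by blocks of sizes $k_0,k_0/2,\dots,1$. The initial block has at least $q$ columns, since $p\wedge n=p_*+q$. The last $q$ columns form a final block. The columns preceding the block of size $k$ span a subspace of $\RR^n$ of codimension
\[
n_k=(n-p)_++2k-1 .
\]
Fix $\eta\in(0,1/4]$. For $t\in\cT'$, let $\eps$ and $\mu$ be as in \eqref{eq:rate} and \eqref{eq:mu} with $\Delta=t$. Let $k=k(t)$ be the largest power of two not exceeding $k_0\wedge\mu$, and set
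\[
h_k=\sqrt L\vee\frac Lk,\qquad v_t=t\Big(\frac{n_k}n\Big)^2,\qquad a_t^2=\eta\Big(1\wedge\frac{h_k}{v_t}\Big).
\]
If $k\le4\sqrt L$, let $J=I_k$. Otherwise $4$ divides $k$, and we let $J$ be the matrix $J_Q$ of Lemma \ref{lem:cross}, with $Q$ uniform on $\mathrm U(k/4)$. In both cases $J$ is symmetric and $J^2=I_k$.

Let $\QQ_t$ be the following mixture over $J$. In the block of size $k$, row $i$ has covariance
\[
I_k+(\mathbf 1\{i\le t\}-t/n)\,a_tJ .
\]
The last $q$ columns form $\beta$-pairs with the first $q$. All other entries are standard normal, and there is no further dependence. For $\beta$ close enough to one, every component of $\QQ_t$ satisfies
\[
D\ge2q\beta^2+ka_t^2/9\ge2q+ka_t^2/10 .
\]

\textbf{Step 2: the signal strength.} We claim that $ka_t^2\gtrsim\eta\rho^*(t)$, that is,
\begin{equation}\label{eq:two}
k\gtrsim\rho^*(t)\qquad\text{and}\qquad \Big(k\eps\vee\frac Lt\Big)\frac{n^2}{n_k^2}\gtrsim\rho^*(t).
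\end{equation}
We use $k\asymp p_*\wedge\mu$ and $n_k\le n\wedge3\mu$. Since $p_*\le n$ and $L\le n$, we have $p_*\wedge(L/t)\le(nL/t)^{1/2}\le n\sqrt\eps\le\mu$. Also $pn\eps/\mu\le2n^2\eps/\mu\le2\mu$. Hence $\rho^*(t)\le p_*\wedge3\mu$, which is the first claim.

In the second claim, the left-hand side is at least $L/t$. If $\mu\le p_*$, it is $\gtrsim n^2\eps/\mu\gtrsim pn\eps/\mu$. If $\mu>p_*$ and $p\le n$, then $k\asymp p$, and it is again $\gtrsim pn\eps/\mu$. If $\mu>p_*$ and $p>n$, then $\mu=n\sqrt\eps$, and it is $\gtrsim k\asymp p_*$. This proves \eqref{eq:two}.

\textbf{Step 3: the residuals.} By Lemma \ref{lem:nuisance}, it remains to compare the laws of the residuals under $\PP_I$ and under the average of the $\QQ_t$. Expectations below are under $\PP_I$. The final block has zero residual. Let $U_k\in\RR^{n\times n_k}$ be an orthonormal basis of the orthogonal complement of the columns preceding the block $X^{[k]}$ of size $k$. It is a function of the earlier residuals, and its span is uniform under $\PP_I$.

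Given the earlier residuals, the vectorization of $U_k^\top X^{[k]}$ is $\mathrm N(0,I)$ under $\PP_I$. Under $\QQ_t$ with $k(t)=k$, it is the mixture over $J$ of
\[
\mathrm N(0,\,I+a_tM_t\otimes J),\qquad M_t=U_k^\top A_tU_k,\qquad A_t=\mathrm{diag}(\mathbf 1\{i\le t\}-t/n)_{i\in[n]}.
\]
The conditional laws of all other residual blocks agree under the two measures. So the likelihood ratio $\cL_t$ of the residuals is that of this one block, and it has conditional mean one given the earlier residuals.

Fix $\kappa\ge1$ and let $\mathcal G_t=\{\nF{M_t}^2\le\kappa v_t\}$. Lemma \ref{lem:compress} gives $\PP_I(\mathcal G_t)\ge1-2/\kappa$. Therefore
\[
\widetilde\cL=|\cT'|^{-1}\sum_{t\in\cT'}\cL_t\mathbf 1_{\mathcal G_t}\qquad\text{satisfies}\qquad\EE\widetilde\cL\ge1-2/\kappa .
\]

\textbf{Step 4: the second moment.} Let $t\le t'$. If $k(t)\ne k(t')$, conditioning on everything before the later block shows that $\EE\cL_t\cL_{t'}=1$. Suppose instead that $k(t)=k(t')=k$, and put
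\[
Z=a_ta_{t'}M_tM_{t'},\qquad\zeta=|\Tr Z|+2\nF Z^2 .
\]
On $\mathcal G_t\cap\mathcal G_{t'}$ we have $\zeta\le2\kappa\eta h_k$, because $\nop{M_{t'}}\le1$ and $a_t^2v_t\le\eta h_k$. Take $\eta\le1/(2\kappa)$, so that $\zeta\le h_k$ there. Lemma \ref{lem:cross} bounds the conditional mean of $\cL_t\cL_{t'}$ by $e^{k\zeta/2}$ if $k\le4\sqrt L$, and by $e^{C_1\zeta^2}$ otherwise. In both cases the exponent is at most $C_2L\zeta/h_k$. If $\eta\le1/(4C_2\kappa)$, this is at most $L/2$, and $e^y\le1+ye^y$ yields
\[
\EE\,\cL_t\cL_{t'}\mathbf 1_{\mathcal G_t\cap\mathcal G_{t'}}\le1+C_2Le^{L/2}\,\EE\zeta/h_k .
\]
By Lemma \ref{lem:compress} and $v_t/v_{t'}=t/t'$,
\begin{align*}
\EE\nF Z^2&\le2a_t^2a_{t'}^2v_t\le2\eta^2h_k\,t/t',\\
\EE|\Tr Z|&\le a_ta_{t'}\big(2v_t+4\sqrt{t'v_t}/n\big)\le2\eta h_k\sqrt{t/t'}+4\eta\sqrt{h_k/n}.
\end{align*}
Now use $h_k\ge1$, \eqref{eq:geom}, $N\lesssim\sqrt n$ and $e^L=eN$ to obtain
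\[
\EE\widetilde\cL^2\le1+C_3\eta Le^{L/2}/N\le1+C_4\eta .
\]
The untruncated likelihood ratio is at least $\widetilde\cL$, so the total variation distance is at most
\[
\EE(1-\widetilde\cL)_+\le\{\EE(1-\widetilde\cL)^2\}^{1/2}\le(C_4\eta+4/\kappa)^{1/2}.
\]
Choosing $\kappa$ large and then $\eta$ small makes this at most $\delta$.
\end{proof}

\subsection{Proofs of results from Section \ref{sec:sparse}}
\begin{proof}[Proof of Theorem \ref{thm:sparse}]
\textbf{Upper bound.} Since $D_s<s$, the cap in $\rho_s^*$ is inactive for any alternative with $D_s\ge C\rho_s^*$ and $C\ge1$. Suppose first that
\begin{equation}\label{eq:scan}
s\sqrt\gamma+\gamma\le3(p\sqrt L+L),
\end{equation}
which holds whenever $s^3\log(ep/s)\le p^2L$. Apply $\psi_{s,t,x}$ to every set of $s$ columns, at every grid point satisfying \eqref{eq:adm} and in both directions of time, with $x=\log\{4N\binom ps/\delta\}\lesssim_\delta\gamma$. The level is at most $\delta/2$. Under the alternative, $C\rho_s^*<s$ forces $\Delta\ge C\sqrt\gamma/3$. Since $n-s\ge n/2$, conditions \eqref{eq:adm} and \eqref{eq:sep} hold for the maximizing set when $C$ is large. If \eqref{eq:scan} fails, then $p\le n/2$ and $\rho^*\le2(p\sqrt L+L)/\Delta=2\rho_s^*$. As $D\ge D_s$ by Lemma \ref{lem:drop}, Proposition \ref{prop:upper} applies.

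\textbf{Lower bound.} If $s\log(ep/s)\le L$, then $\gamma\le2L$. The claim follows from Proposition \ref{prop:lower} in dimension $s$, on appending $p-s$ independent standard normal columns.

Otherwise let $m=\lfloor p/s\rfloor$ and $\ell=\log(em)$, so that $\gamma\lesssim s\ell$ and $L\le p$. Take $\cT'$ as in \eqref{eq:geom} and $\eta\le1/4$. We compare $\PP_I$ with mixtures in which $t_0=t$, $\Sigma_1=I+a_tJ$ and $\Sigma_2=I$. It suffices to make the second moment of the likelihood ratio $1+O(\eta)$. We apply Lemma \ref{lem:cross} with $M=a_t\,\mathrm{diag}(\mathbf 1\{i\le t\})$, for which $\zeta\le2a_ta_{t'}(t\wedge t')$.

Suppose that $s\le4\ell$, so that $\rho_s^*(t)\lesssim s(1\wedge\ell/t)$. Fix one $t\in\cT'$ and set $a_t^2=\eta(1\wedge\ell/t)$. Choose one coordinate uniformly from each of $s$ disjoint groups of size $m$, and let $J$ project onto those chosen. Then $D_s\ge sa_t^2/9\gtrsim\eta\rho_s^*(t)$. Two independent draws share $H\sim\mathrm{Bin}(s,1/m)$ coordinates, and the second moment is at most
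\[
\EE e^{\eta\ell H}\le\exp\{s(e^{\eta\ell}-1)/m\}\le\exp(4\eta\ell^2e^{\ell/4}/m)=1+O(\eta).
\]

Suppose finally that $s>4\ell$. Let $k=\lfloor s/4\rfloor\ge\ell/2$ and $h=\sqrt{k\ell}\wedge m\sqrt L$, so that $\rho_s^*(t)\lesssim s(1\wedge h/t)$. Draw $t$ uniformly from $\cT'$ and set $a_t^2=\eta(1\wedge h/t)$. Choose one quadruple of coordinates uniformly from each of $k$ disjoint groups of $m$ quadruples, and let $J=J_Q$ on these, with $Q$ uniform on $\mathrm U(k)$. Again $D_s\ge4ka_t^2/9\gtrsim\eta\rho_s^*(t)$.

For $t\le t'$ we have $\zeta\le2\eta h\sqrt{t/t'}\le3\eta k$. For small $\eta$, the corresponding term of the second moment is thus at most $\EE\exp(C_1\zeta^2H^2/k^2)$, where $H\sim\mathrm{Bin}(k,1/m)$. On $\{H\le e^2k/m\}$ the exponent is $O(\eta^2Lt/t')$, so the exponential exceeds one by $O(\eta^2Le^{L/2}t/t')$. By \eqref{eq:geom} this averages to $O(\eta^2)$.

For $e^2k/m<j\le k$, put $y_j=j\log\{jm/(ek)\}\ge j$. Then $\PP(H=j)\le e^{-y_j}$. Since $\log(eu)/u$ decreases on $[1,\infty)$, we have $\ell j/k\le\log(ejm/k)\le3y_j/j$, so the exponent at $H=j$ is $O(\eta^2y_j)$. These values add at most a constant times $\eta^2\sum_jy_je^{-y_j/2}\lesssim\eta^2$, which completes the proof.
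\end{proof}

\section{Auxiliary Lemmas}\label{sec:lemmas}
We use the following known facts.
\begin{enumerate}
\item[(F1)] If $O$ is uniform on $\mathrm U(k)$, or on $\mathrm{SO}(k)$ with $k\ge3$, and $f$ is $\ell$-Lipschitz in Frobenius norm, then $\log\EE e^{f(O)-\EE f(O)}\lesssim\ell^2/k$. This follows from the logarithmic Sobolev inequalities in \citet[Appendix]{meckes} and \citet[Section 4.4]{agz}.
\item[(F2)] If $W\sim\mathrm W_d(k,I)$ with $k\ge d$, and $A\in\RR^{d\times r}$ has rank $r$, then $(A^\top W^{-1}A)^{-1}\sim\mathrm W_r(k-d+r,(A^\top A)^{-1})$ \citep[Theorem 3.2.11]{muirhead}.
\item[(F3)] For $k\ge r$, the singular values of a standard Gaussian $k\times r$ matrix lie within $\sqrt r+u$ of $\sqrt k$ with probability at least $1-2e^{-u^2/2}$ \citep{davidson}. Hence, with probability $1-\delta$, they are $\lesssim_\delta\sqrt k$, and also $\gtrsim_\delta\sqrt k$ if $k\ge2r$. For bounded $k$ the last claim holds because the matrix has full rank almost surely.
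\item[(F4)] If $A,B$ are symmetric and $O$ is uniform on $\mathrm O(k)$, then $\Tr(AOBO^\top)$ has mean $\Tr A\Tr B/k$ and variance at most $2\nF A^2\nF B^2/k^2$. This is Schur orthogonality for the representation on traceless symmetric matrices, which has dimension $(k-1)(k+2)/2$.
\end{enumerate}

\begin{lemma}\label{lem:drop}
If $V$ has codimension $j$, then $D-2j\le D_V\le D$.
\end{lemma}
\begin{proof}
We may assume that $\Sigma_1+\Sigma_2=I$. Then $A=\Sigma_1-\Sigma_2$ has $\nop A\le1$, and $D_V=\nF{PAP}^2$, where $P$ is the orthogonal projection onto $V$. Now $0\le\nF A^2-\nF{PAP}^2\le2\nF{(I-P)A}^2\le2j$.
\end{proof}

\begin{lemma}\label{lem:section}
Let $2\le r\le d$, and let $V$ be an $r$-dimensional subspace of $\RR^d$ that is $\Sigma_1$-uniform or $\Sigma_2$-uniform. Then $D_V\gtrsim_\delta(r/d)^2D$ with probability at least $1-\delta$.
\end{lemma}
\begin{proof}
By symmetry and invariance, assume that $\Sigma_2=I$ and that $V$ is spanned by the columns of a standard Gaussian $G\in\RR^{d\times r}$. For a matrix with singular values $\sigma_j$, let $\Phi=\sum_j(1\wedge\sigma_j^2)$. With $A=\Sigma_1-I$, definition \eqref{eq:D} gives
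\[
D\asymp\Phi(A),\qquad D_V\asymp\Phi\{(G^\top G)^{-1/2}G^\top AG(G^\top G)^{-1/2}\}.
\]
Let $G_1,G_2$ be disjoint sets of $r'=\lfloor r/2\rfloor$ columns of $G$. Passing to a submatrix does not increase singular values. So (F3) gives $D_V\gtrsim_\delta\Phi(G_1^\top AG_2/d)$ with probability $1-\delta/2$.

Let $\bar A$ be obtained from $A$ by replacing each eigenvalue $a$ by $1\wedge|a|$. Then $\bar A^2\preceq A^2$, $\nop{\bar A}\le1$ and $\nF{\bar A}^2=\Phi(A)$. Given $G_2$, the squared singular values of $G_1^\top AG_2$ are distributed as the eigenvalues of $G_3G_2^\top A^2G_2G_3^\top$, with $G_3$ a standard Gaussian $r'\times r'$ matrix. These are monotone in $A^2$. Hence $\Phi(G_1^\top AG_2/d)$ stochastically dominates $\Phi(B)$, where $B=G_1^\top\bar AG_2/d$.

By (F3), $\nop B\lesssim_\delta1$, and so $\Phi(B)\gtrsim_\delta\nF B^2$, with probability $1-\delta/4$. A non-negative quadratic form $\xi$ in centered Gaussians with $\EE\xi=1$ satisfies $\EE e^{-\lambda\xi}\le(1+2\lambda)^{-1/2}$, and hence $\PP(\xi\le u)\le\sqrt{eu}$. Applying this given $G_2$, and then to $G_2$, we get
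\[
\nF B^2\gtrsim_\delta r'\nF{\bar AG_2}^2/d^2\gtrsim_\delta(r'/d)^2\Phi(A)
\]
with probability $1-\delta/4$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $X\in\RR^{k\times d}$ have independent $\mathrm N(0,\Sigma)$ rows and row space $R$. Let $U\in\RR^{d\times r}$ have rank $r$ and columns in $R$, and let it be a function of $R$ and of variables independent of $X$. Given $R$ and those variables,
\[
\{U^\top(X^\top X)^+U\}^{-1}\sim\mathrm W_r\big(|k-d|+r,\,(U^\top\Sigma^{-1}U)^{-1}\big).
\]
\end{lemma}
\begin{proof}
We have $U^\top(X^\top X)^+U=A^\top A$, where $A$ is the minimum norm solution of $X^\top A=U$. This is unchanged when $(X,U)$ is replaced by $(X\Sigma^{-1/2},\Sigma^{-1/2}U)$, so assume that $\Sigma=I$. For $k\ge d$ the claim is (F2). For $k<d$, write $X=W^{1/2}V$, where $W=XX^\top\sim\mathrm W_k(d,I)$ is independent of $V$, whose rows form an orthonormal basis of $R$. Then $U^\top(X^\top X)^+U=(VU)^\top W^{-1}(VU)$ and $(VU)^\top VU=U^\top U$. Apply (F2) given $V$.
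\end{proof}

\begin{lemma}\label{lem:low}
Let $Y_1,Y_2$ be independent, with independent $\mathrm N(0,\Gamma_1)$ and $\mathrm N(0,\Gamma_2)$ rows in $\RR^r$. Let $T$ be as in \eqref{eq:T} with $\nu\ge2r$, and let $x\ge1$. There is an absolute constant $C_0$ such that $\PP(T>C_0\sqrt x)\le e^{-x}$ if $\Gamma_1=\Gamma_2$. There is a constant $C_\delta$ such that $\PP(T>C_0\sqrt x)\ge1-\delta$ if $\nu D(\Gamma_1,\Gamma_2)\ge C_\delta(r\sqrt x+x)$.
\end{lemma}
\begin{proof}
If $\Gamma_1=\Gamma_2$, then $F$ has the law of $OFO^\top$, with $O$ independent and uniform on $\mathrm{SO}(2\nu)$. The map $O\mapsto\Tr(\Lambda OFO^\top)$ is $2\nF F$-Lipschitz, and has mean zero because $\Tr\Lambda=0$. The first claim follows from (F1).

The matrix $F$ is invariant under linear changes of coordinates. In coordinates where $\Gamma_1+\Gamma_2=I$, fact (F3) shows that the eigenvalues of $K$ are $\asymp_\delta1$ with probability $1-\delta/2$. Condition on such first batches, and change coordinates again so that $K=I$. Then $\nop{\Gamma_i}\lesssim_\delta1$, and $\theta=\nu\nF{\Gamma_1-\Gamma_2}^2$ satisfies $\theta\gtrsim_\delta\nu D(\Gamma_1,\Gamma_2)$.

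For $j=2,3$, the matrices $E_j=\widehat\Gamma_1^{(j)}-\widehat\Gamma_2^{(j)}$ are independent with mean $\Gamma_1-\Gamma_2$, and $\operatorname{Var}\Tr(AE_j)\lesssim_\delta\nF A^2/\nu$ for symmetric $A$. Therefore $\Tr(\Lambda F)=\nu\Tr(E_2E_3)$ has mean $\theta$ and variance $\lesssim_\delta\theta+r^2$. Also $\nF F\le\nop Y^2\nF{E_2}$ and $\EE\nF{E_2}^2\lesssim_\delta(\theta+r^2)/\nu$. For large $C_\delta$, the inequalities of Chebyshev and Markov, together with (F3), show that with probability $1-\delta/2$,
\[
\Tr(\Lambda F)\ge\theta/2\qquad\text{and}\qquad\nF F\lesssim_\delta\sqrt\nu\,(\sqrt\theta+r).
\]
Then $T\gtrsim_\delta\sqrt\theta\wedge(\theta/r)$, so $T>C_0\sqrt x$ if $C_\delta$ is large enough.
\end{proof}

\begin{lemma}\label{lem:nuisance}
Split the columns of $X$ into consecutive blocks $X^1,X^2,\dots$. Let $R^j$ be the projection of $X^j$ onto the orthogonal complement of the span of the earlier columns, and write $R=(R^1,R^2,\dots)$. If $\QQ$ is a mixture of laws with parameters in $\Theta(\rho)$, then $\cM(\rho)\ge1-\TV(\PP_I^R,\QQ^R)$, where the superscript denotes the law of $R$.
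\end{lemma}
\begin{proof}
Let $G_j$ be independent standard Gaussian matrices and let $\tau_j>0$. Define $\widetilde X=g(X)$ recursively by
\[
\widetilde X^1=X^1,\qquad\widetilde X^j=X^j+\tau_j\widetilde X^{<j}G_j .
\]
The map $g$ is right multiplication by an invertible matrix independent of $X$. It therefore sends $\PP_I$ to a mixture of null laws, and $\QQ$ to a mixture over $\Theta(\rho)$. So $\cM(\rho)$ is at least one minus the total variation distance between the two laws of $g(X)$.

We compare $g(X)$ with $g(R)$, given $X$. In both recursions $\widetilde X^{<j}$ has the same column space as $X^{<j}$. Hence $X^j-R^j=\widetilde X^{<j}B_j$ with $B_j=(\widetilde X^{<j})^+X^j$. Given a common value of $\widetilde X^{<j}$, the two versions of $\widetilde X^j$ differ by a shift of $G_j$ by $B_j/\tau_j$. The laws of $g(X)$ and $g(R)$ are thus within total variation distance
\[
\sum_j\EE\big(1\wedge\nF{B_j}/\tau_j\big).
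\]
The law of $B_j$ involves only the earlier $\tau_i$. Choosing $\tau_2,\tau_3,\dots$ in turn makes the sum arbitrarily small, under both $\PP_I$ and $\QQ$. The two laws of $g(R)$ are within distance $\TV(\PP_I^R,\QQ^R)$, and the triangle inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:compress}
Let $U\in\RR^{n\times n'}$ have orthonormal columns and uniform span. Let $M_t=U^\top A_tU$, where $A_t=\mathrm{diag}(\mathbf 1\{i\le t\}-t/n)$, and let $v_t=t(n'/n)^2$. For $t\le t'\le n/2$,
\[
\EE\nF{M_t}^2\le2v_t,\qquad\EE|\Tr(M_tM_{t'})|\le2v_t+4\sqrt{t'v_t}/n .
\]
\end{lemma}
\begin{proof}
Both quantities depend only on the span, so take $U$ itself uniform. Since $\Tr A_t=0$ and $\nF{A_t}^2\le t$, fact (F4) bounds the second moment of each entry of $M_t$ by $2t/n^2$. This is the first claim.

Replace $U$ by $\mathrm{diag}(I_t,O)U$, with $O$ independent and uniform on $\mathrm O(n-t)$. This preserves the law of $U$ and the value of $M_t$. In $\Tr(M_tM_{t'})=\Tr(A_{t'}UM_tU^\top)$, averaging over $O$ replaces $A_{t'}$ by $\frac{n-t'}{n-t}A_t$. The conditional mean is therefore $\frac{n-t'}{n-t}\nF{M_t}^2$. The lower right block of $A_{t'}$ is a projection of rank $t'-t$ minus a multiple of the identity. By (F4), the conditional variance is at most $2t'\nF{M_t}^2/(n-t)^2\le8t'\nF{M_t}^2/n^2$. The second claim now follows from the first.
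\end{proof}

For the last lemma, divide the coordinates into quadruples, and identify each quadruple with $\mathbb C^2$. Given $k$ quadruples and $Q\in\mathrm U(k)$, let $J_Q$ be the real symmetric matrix that acts on them by $(u,v)\mapsto(Qv,Q^*u)$, for $u,v\in\mathbb C^k$, and that vanishes on all other coordinates.

\begin{lemma}\label{lem:cross}
Let $M,M'$ be symmetric with operator norms at most $1/2$, and put $Z=MM'$ and $\zeta=|\Tr Z|+2\nF Z^2$. Let $\chi(J,J')$ be the expectation, under $\mathrm N(0,I)$, of the product of the likelihood ratios of $\mathrm N(0,I+M\otimes J)$ and $\mathrm N(0,I+M'\otimes J')$. There are absolute constants $c_1,C_1>0$ such that the following hold.
\begin{enumerate}
\item[(i)] If $J,J'$ are coordinate projections sharing $H$ coordinates, then $\chi(J,J')\le e^{H\zeta/2}$.
\item[(ii)] Let $Q,Q'$ be independent and uniform on $\mathrm U(k)$, acting on two sets of $k$ quadruples with $H$ in common. Then $\EE\chi(J_Q,J_{Q'})\le e^{C_1\zeta^2}$. If $\zeta\le c_1k$, then $\EE\chi(J_Q,J_{Q'})\le e^{C_1\zeta^2H^2/k^2}$.
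\end{enumerate}
\end{lemma}
\begin{proof}
A Gaussian integral gives
\[
\log\chi(J,J')=-\tfrac12\log\det(I-Z\otimes JJ')=\sum_{j\ge1}\frac1{2j}\Tr(Z^j)\Tr\{(JJ')^j\}.
\]
For $j\ge2$ we have $|\Tr Z^j|\le\nF Z^2\nop Z^{j-2}$, so $\sum_j|\Tr Z^j|\le\zeta$. This proves (i).

For (ii), let $Q_0,Q_0'$ be the principal submatrices on the common quadruples. Then
\[
\Tr\{(J_QJ_{Q'})^j\}=4\operatorname{Re}\Tr\{(Q_0Q_0'^*)^j\}.
\]
Given $Q'$, this has mean zero, since $e^{i\phi}Q$ has the law of $Q$ for every $\phi$. It is also $4j\xi$-Lipschitz in $Q$, where $\xi=\nF{Q_0'}$. Thus $\log\chi$ is centered and $2\zeta\xi$-Lipschitz, and (F1) gives $\EE\chi\le\EE e^{\lambda\xi^2}$ with $\lambda\asymp\zeta^2/k$. The first bound follows from $\xi^2\le k$.

The second bound is trivial for $H=0$. For $H\ge1$, the variable $\xi$ is $1$-Lipschitz in $Q'$ and $\EE\xi^2=H^2/k$. By (F1), $\xi-\EE\xi$ is sub-Gaussian with variance proxy $O(1/k)$. If $c_1$ is small, then $\lambda/k$ is small, and
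\[
\log\EE e^{\lambda\xi^2}\le2\lambda H^2/k+\log\EE e^{2\lambda(\xi-\EE\xi)^2}\lesssim\lambda(H^2+1)/k\lesssim\zeta^2H^2/k^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem[Anderson et~al.(2010)]{agz} Anderson, G.~W., Guionnet, A. and Zeitouni, O. (2010). \emph{An Introduction to Random Matrices}. Cambridge University Press.
\bibitem[Cai et~al.(2013)]{clx} Cai, T.~T., Liu, W. and Xia, Y. (2013). Two-sample covariance matrix testing and support recovery in high-dimensional and sparse settings. \emph{J. Amer. Statist. Assoc.} 108, 265--277.
\bibitem[Cai and Ma(2013)]{caima} Cai, T.~T. and Ma, Z. (2013). Optimal hypothesis testing for high dimensional covariance matrices. \emph{Bernoulli} 19, 2359--2388.
\bibitem[Davidson and Szarek(2001)]{davidson} Davidson, K.~R. and Szarek, S.~J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 317--366. North-Holland.
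\bibitem[D\"ornemann and Dette(2024)]{dornemann} D\"ornemann, N. and Dette, H. (2024). Eigenvalue statistics for change-point detection in covariance matrices. arXiv:2409.15588.
\bibitem[Han et~al.(2018)]{han} Han, F., Xu, S. and Zhou, W.-X. (2018). On Gaussian comparison inequality and its application to spectral analysis of large random matrices. \emph{Bernoulli} 24, 1787--1833.
\bibitem[Hansen et~al.(2026)]{hansen} Hansen, P.~R., Ploberger, W. and Tong, C. (2026). Local optimality and rigidity of Frobenius tests for dense high-dimensional covariance alternatives. arXiv:2609.27200.
\bibitem[Hoff(2015)]{hoff} Hoff, P.~D. (2015). Limitations on detecting row covariance in the presence of column covariance. arXiv:1512.09020.
\bibitem[Johnstone(2008)]{johnstone} Johnstone, I.~M. (2008). Multivariate analysis and Jacobi ensembles: largest eigenvalue, Tracy--Widom limits and rates of convergence. \emph{Ann. Statist.} 36, 2638--2716.
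\bibitem[Kim and Ramdas(2024)]{kim} Kim, I. and Ramdas, A. (2024). Dimension-agnostic inference using cross U-statistics. \emph{Bernoulli} 30, 683--711.
\bibitem[Lehmann and Romano(2005)]{lehmann} Lehmann, E.~L. and Romano, J.~P. (2005). \emph{Testing Statistical Hypotheses}, 3rd ed. Springer.
\bibitem[Li and Chen(2012)]{lichen} Li, J. and Chen, S.~X. (2012). Two sample tests for high-dimensional covariance matrices. \emph{Ann. Statist.} 40, 908--940.
\bibitem[Liu et~al.(2021)]{liu} Liu, H., Gao, C. and Samworth, R.~J. (2021). Minimax rates in sparse, high-dimensional change point detection. \emph{Ann. Statist.} 49, 1081--1112.
\bibitem[Meckes and Meckes(2013)]{meckes} Meckes, E.~S. and Meckes, M.~W. (2013). Spectral measures of powers of random matrices. \emph{Electron. Commun. Probab.} 18, no.~78.
\bibitem[Moen(2024)]{moen} Moen, P.~A.~J. (2024). Minimax rates in variance and covariance changepoint testing. arXiv:2405.07757.
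\bibitem[Muirhead(1982)]{muirhead} Muirhead, R.~J. (1982). \emph{Aspects of Multivariate Statistical Theory}. Wiley.
\bibitem[Ryan and Killick(2023)]{ryan} Ryan, S. and Killick, R. (2023). Detecting changes in covariance via random matrix theory. \emph{Technometrics} 65, 480--491.
\bibitem[Wang et~al.(2021)]{wang} Wang, D., Yu, Y. and Rinaldo, A. (2021). Optimal covariance change point localization in high dimensions. \emph{Bernoulli} 27, 554--575.
\bibitem[Zhang et~al.(2020)]{zhang} Zhang, Q., Hu, J. and Bai, Z. (2020). Modified Pillai's trace statistics for two high-dimensional sample covariance matrices. arXiv:2001.00397.
\end{thebibliography}
\end{document}
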